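\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\kk}{\Bbbk}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CX}{\mathcal X}
\newcommand{\CS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\val}{\upsilon}
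\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Tropical correspondence theorems via plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tyomkin's correspondence theorem, which counts the algebraic curves of arbitrary genus that satisfy toric constraints and have a given regular trivalent tropicalization. We also prove its version for elliptic curves with prescribed $j$-invariant. In plumbing coordinates the curves are the solutions of a system of binomial equations whose coefficients are invertible power series, and Hensel's lemma counts the solutions. The count involves no degeneration of the target, no logarithmic or stacky structure, and no obstruction theory for maps. The leading coefficients of the solutions are identified with the stacky tropical reductions, so both theorems are recovered in full, including positive and mixed characteristic.
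\end{abstract}
\maketitle

\section{Introduction.}

A curve in an algebraic torus over a non-Archimedean field determines a balanced piecewise linear graph, its tropicalization. A correspondence theorem tells how many curves subject to given constraints have a given tropicalization.

The first such theorem is due to Mikhalkin \cite{Mi05}, who treated toric surfaces. Shustin \cite{Sh05} reproved it by patchworking, and Nishinou and Siebert \cite{NS06} used logarithmic geometry to handle rational curves in any dimension. Tyomkin \cite[Theorem~6.2]{T12} proved a theorem for regular tropical curves of any genus, in any dimension, and under explicit restrictions on the residue characteristic. He also proved a variant with fixed $j$-invariant \cite[Theorem~6.3]{T12}. His argument degenerates the target to a union of toric stacks, enumerates the twisted maps to this union, and computes with cotangent complexes to show that each of them deforms uniquely.

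In genus zero there are now simpler proofs, by Gross \cite{Gr16}, Ranganathan \cite{Ra17}, and Tyomkin \cite{T17}. In higher genus, the results of Nishinou \cite{Ni09}, of Cheung, Fantini, Park, and Ulirsch \cite{CFPU16}, and of Mandel and Ruddat \cite{MR20} rest on toric degenerations and logarithmic deformation theory. Logarithmic methods also underlie the recent theorem of Cela and Koyama \cite{CK26} in genus one, which includes superabundant curves; those are not considered here. Closer to our point of view are the realization theorems of Speyer \cite{Sp14}, who used Tate's uniformization in genus one, and of Lang \cite{La}, who used Fenchel--Nielsen coordinates over $\mathbb C$.

The goal of this paper is to prove both theorems of \cite{T12} by writing down equations for the curves to be counted. They appear below as Theorems~\ref{thm:main} and~\ref{thm:ell}.

The argument has three steps. First, a Mumford curve with trivalent graph $\Gamma$ is glued from projective lines by equations $z_ez_{\bar e}=q_e$, and the parameters $q_e$ are coordinates on the set of such curves. Second, a map to the torus with tropicalization $\Gamma$ is known on the line of each vertex $v$ up to a constant factor $c_v$. The pieces match along an edge $e$ from $v$ to $v'$ with slope $u_e$ exactly when
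$$c_{v'}\,\kappa_{\bar e}(q)=c_v\,\kappa_e(q)\,q_e^{u_e}.$$
Here the $\kappa_e$ are invertible power series given by a one-line recursion. The constraints have the same shape. Third, the leading terms of these equations define a fiber of an \'etale isogeny of tori, and Hensel's lemma lifts each point of the fiber uniquely.

The closest earlier work is \cite{T17}, and the idea of the third step is taken from there. That paper names the lack of good coordinates as the obstacle in higher genus, and suggests trying local analytic ones. The coordinates we use are those of Ihara and Nakamura \cite{IN97}; see also Ichikawa \cite{Ic00}. Our recursion is a multiplicative analogue of the iterative solution of the jump problem by Grushevsky, Krichever, and Norton \cite{GKN} and by Hu and Norton \cite{HN}. It plays the role of the theta products of Manin and Drinfeld \cite{MD73}, without requiring uniformization. Our contribution is to combine these ideas into exact equations in every genus.

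From \cite{T12} we take definitions only. The outside results we use are listed in the appendix: stable reduction, the universal deformation of a stable curve, Grothendieck's existence theorem, and, for Theorem~\ref{thm:ell}, the Tate curve. None of them concerns maps to a torus. Stacks play no role in the count. They occur only because the theorems also assert a bijection with stacky tropical reductions.

\subsection{Conventions and notation}
\begin{description}
\item[Base field] $R$ is a complete discrete valuation ring with algebraically closed residue field $\kk$ and fraction field $\FF$. The valuation $\val$ of the separable closure $\overline\FF$ satisfies $\val(\FF^*)=\ZZ$, so that $\val(\overline\FF^*)=\QQ$. By $\LL$ we mean a finite extension of $\FF$ in $\overline\FF$, with ring of integers $R_\LL$ and a chosen uniformizer $t$.

\item[Tori] $N$ and $M$ are dual lattices, and $T=T_N$ is the torus with $T(B)=N\otimes B^*$ for a ring $B$. We write $z^u$ for $u\otimes z\in T(B)$, and $x^m\in B^*$ for the value of the character $m\in M$ at $x\in T(B)$. Valuations and orders of vanishing of $T$-valued quantities lie in $N_\QQ$.

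\item[Graphs] Graphs are finite and connected. We write $V$ for the set of finite vertices, $v(e)$ for the initial vertex of an oriented edge $e$, and $\bar e$ for the reverse of a bounded oriented edge. Unbounded edges always point to infinity. The set $E^b$ contains each bounded edge once, with a fixed orientation.

\item[Curves] $(C,D)$ is a smooth complete connected curve over $\overline\FF$ with marked points $D=\{p_1,p_2,\dotsc\}$.
\end{description}

\subsection{Plan of the paper.}
Section~\ref{sec:trop} contains the tropical definitions. The equations are derived in Section~\ref{sec:plumb} and solved in Section~\ref{sec:corr}. Section~\ref{sec:stacky} interprets their leading terms as stacky reductions, and may be skipped by a reader interested only in the number of curves.

\section{Parameterized tropical curves and constraints.}\label{sec:trop}

\subsection{Tropical curves and their lifts.}
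\begin{definition}
A \emph{parameterized tropical curve} $\Gamma$ is a graph with ordered unbounded edges $e_1,e_2,\dotsc$, together with lengths $|e|\in\QQ_{>0}$ of the bounded edges, a map $h\colon V\to N_\QQ$, and a \emph{slope} $u_e\in N$ for each oriented edge. We require that
$$h(v(\bar e))-h(v(e))=|e|\,u_e\quad\text{for bounded }e,\qquad \sum_{v(e)=v}u_e=0\quad\text{for }v\in V.$$
The \emph{multiplicity} $l(e)$ is the integral length of $u_e$, and the \emph{genus} is $b_1(\Gamma)$. Isomorphisms must preserve all these data.
\end{definition}

These are the $N_\QQ$-parameterized $\QQ$-tropical curves of \cite{T12}. A stable curve $(C,D)$ with a morphism $f\colon C\setminus D\to T$ has a \emph{tropicalization} $\Gamma^{\rm st}_{C,D,f}$, defined as follows. Choose $\LL$ over which $f$ and the stable model are defined. The graph is the dual graph of the stable reduction, and a node with local equation $xy=q$ has length $\val(q)$. For a component $C_v$ we put $h(v)=\val(t)\ord_{C_v}(f)$, and for a marked point we put $u_{e_i}=\ord_{p_i}(f)$.

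\begin{convention}
Throughout the paper all finite vertices of $\Gamma$ are trivalent, and all bounded edges have non-zero slopes. In particular, no edge is a loop.
\end{convention}

\begin{definition}
A \emph{lift} of $\Gamma$ is a triple $(C,D,f)$ with $\Gamma^{\rm st}_{C,D,f}\cong\Gamma$ and $g(C)=b_1(\Gamma)$. In the language of \cite{T12}, it is a simple Mumford curve with tropicalization $\Gamma$. The field $\LL$ is \emph{sufficiently ramified} for $\Gamma$ if
$$\ell_e:=|e|/\val(t)\in\ZZ\quad\text{for }e\in E^b,\qquad H_v:=h(v)/\val(t)\in N\quad\text{for }v\in V.$$
\end{definition}

\subsection{Constraints and the lattice map.}
Let $L_1,\dotsc,L_k\subset N$ be saturated sublattices of corank at least two. Denote by $\pi_i$ the projection $N\to N/L_i$ and the maps it induces. A \emph{toric constraint} $O$ is a collection of orbits $O_i=\pi_i^{-1}(o_i)\subset T$, where $o_i\in T_{N/L_i}(\FF)$. The corresponding \emph{affine constraint} $A$ consists of the subspaces $A_i=\pi_i^{-1}(\val(o_i))\subset N_\RR$, and $\codim A=\sum\rank(N/L_i)$.

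Set $v_i=v(e_i)$. A lift \emph{satisfies $O$} if $f$ extends to $p_i$ and $f(p_i)\in O_i$ for all $i\le k$. The curve $\Gamma$ \emph{satisfies $A$} if $u_{e_i}=0$ and $h(v_i)\in A_i$ for all $i\le k$. We assume this from now on. For sufficiently ramified $\LL$ we then have
$$\omega_i:=o_i\,t^{-\pi_i(H_{v_i})}\in T_{N/L_i}(R_\LL).$$

Consider the homomorphism of lattices
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta\colon N^V\oplus\ZZ^{E^b}&\longrightarrow N^{E^b}\oplus\bigoplus_{i\le k}N/L_i,\\
(x,y)&\longmapsto\Big(\big(x_{v(\bar e)}-x_{v(e)}-y_eu_e\big)_e,\ \big(\pi_i(x_{v_i})\big)_i\Big).
\end{aligned}
\end{equation}
Let $\theta'$ be defined in the same way with $u_e/l(e)$ in place of $u_e$. If $\Gamma$ has genus one, let $Z\subset E^b$ be its cycle, put $j(\Gamma)=\sum_{e\in Z}|e|$, and let $\theta^j$ be $\theta$ with the additional component $\sum_{e\in Z}y_e\in\ZZ$. The groups attached in \cite{T12} to an abelian group $G$ are
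$$\CE^1_G(\Gamma,A)=\ker\theta_G,\qquad \EE^1_G(\Gamma,A)=\ker\theta'_G,\qquad \CE^1_G(\Gamma,A,j)=\ker\theta^j_G,$$
where the subscript means tensoring with $G$. The number $\rank(\Gamma)$ is the rank of the kernel of the first component $N^V\oplus\ZZ^{E^b}\to N^{E^b}$ of $\theta$.

\begin{definition}
The pair $(\Gamma,A)$ is \emph{$\kk$-regular} if $\theta_\kk$ is surjective, and \emph{elliptically $\kk$-regular} if $\theta^j_\kk$ is surjective.
\end{definition}

\begin{remark}
Regularity in \cite{T12} also requires the constraint to be ``simple''. We will not need that condition.
\end{remark}

\begin{lemma}\label{lem:rigid}
Assume that either
\begin{enumerate}
\item[(a)] $(\Gamma,A)$ is $\kk$-regular and $\rank(\Gamma)=\codim A$, or
\item[(b)] $\Gamma$ has genus one, $(\Gamma,A)$ is elliptically $\kk$-regular, and $\rank(\Gamma)=\codim A+1$.
\end{enumerate}
Then $\theta$, respectively $\theta^j$, is given by a square matrix whose determinant is non-zero in $\kk$. Moreover, $\Gamma$ has no non-trivial automorphisms.
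\end{lemma}
\begin{proof}
A map of lattices that is surjective over $\kk$ is surjective over $\QQ$. Hence the source of $\theta$ has rank $\rank(N^{E^b})+\rank(\Gamma)$, and the first claim follows.

Suppose that $\sigma$ is a non-trivial automorphism. It fixes the unbounded edges, so there is a bounded edge, and $N\ne0$. Since translations are not in the kernel of our matrix, $k\ge1$, and so $\rank N\ge2$. By connectedness there is a vertex $v$ at which $\sigma$ fixes one edge $d$ and exchanges the other two, $e$ and $e'$. Orient the three edges away from $v$. Then $e$ and $e'$ are bounded, $u_e=u_{e'}=u\ne0$, and $u_d=-2u$. In particular $v$ is none of $v_1,\dotsc,v_k$.

In case (a), put $x_v=2u$, $y_e=y_{e'}=-2$, and $y_d=1$ if $d$ is bounded. With all other coordinates zero, this is a non-zero element of $\ker\theta$, a contradiction. In case (b), every finite vertex lies on the shortest path from some unbounded edge to the cycle, and so is fixed by $\sigma$. Thus $e$ and $e'$ have the same endpoints. Pairing the corresponding components of $\theta^j$ with a non-zero $m\in u^\perp$ gives a linear relation among the rows, again a contradiction.
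\end{proof}

\section{Plumbed curves and their maps to the torus.}\label{sec:plumb}

\subsection{Plumbing coordinates.}
For each $v\in V$ take a projective line $\PP^1_v$ over $\ZZ$. Label its points $0,1,\infty$ as $p_e$, where $e$ runs over the edges issuing from $v$. Let $z_e$ be one of the two coordinates on $\PP^1_v$ that vanish at $p_e$ and take the values $1,\infty$ at the other two labeled points. Identifying $p_e$ with $p_{\bar e}$ over $\kk$, we get a stable marked curve $C_0=\bigcup C_v$. Any nodal marked curve with rational components whose dual graph is identified with $\Gamma$ has a unique compatible isomorphism with $C_0$.

Let $(\Lambda,\fm)$ be a complete local Noetherian $R$-algebra with residue field $\kk$. Choose $q_e=q_{\bar e}\in\fm$ for each bounded edge. For $v=v(e)$ consider the $\fm$-adic completions
$$B_e=\Lambda\big[z_e,(1-z_e)^{-1}\big]^\wedge\ \subset\ B_v=\Lambda\big[z_e^{\pm1},(1-z_e)^{-1}\big]^\wedge .$$
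Thus $B_v$ is the ring of the line with all three labeled points removed, and $B_e$ is obtained by putting $p_e$ back. In particular, $1/z_d\in B_e$ for the other two edges $d$ issuing from $v$. Set $U_v=\Spf B_v$ and
$$U_e=\begin{cases}\Spf B_e&\text{if $e$ is unbounded,}\\ \Spf\big(B_e\widehat\otimes_\Lambda B_{\bar e}/(z_ez_{\bar e}-q_e)\big)&\text{if $e$ is bounded.}\end{cases}$$
The open subset $z_e\ne0$ of $U_e$ is $U_{v(e)}$; for bounded $e$ this holds because $1-q_e/z_e$ is invertible in $B_{v(e)}$. Glue the charts $U_e$, one for each unoriented edge, along the $U_v$, and mark the sections $z_{e_i}=0$. The result is a flat formal marked curve with closed fiber $C_0$. By (A3) it is the completion of a stable marked curve $C_q$ over $\Lambda$.

\begin{proposition}[cf.\ \cite{IN97}]\label{prop:plumb}
Every deformation of $C_0$ over $\Lambda$ is isomorphic to $C_q$ for a unique $q\in\fm^{E^b}$, by a unique isomorphism of deformations.
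\end{proposition}
\begin{proof}
By (A2), the universal deformation has base $R[[s_e]]_{e\in E^b}$, and its nodes have equations $xy=s_e$. Let $Q=(Q_e)$ be variables. The curve $C_Q$ is induced by a homomorphism $R[[s]]\to R[[Q]]$. The ideal of the smoothing parameter of a node is intrinsic, since it defines the image of the non-smooth locus near that node. So $s_e$ maps to a unit multiple of $Q_e$. Hence the homomorphism is an isomorphism, and $C_Q$ is universal.
\end{proof}

\subsection{Maps to the torus.}
Let $z$ be the standard coordinate on $\PP^1_v$, and let $u_0,u_1$ be the slopes of the edges labeling $0,1$. Put $P_v=z^{u_0}(1-z)^{u_1}$. By balancing, $P_v$ has order $u_e$ at each of the three points $p_e$, so $P_vz_e^{-u_e}\in T(B_e)$. Denote the value of this function at $p_e$ by $\epsilon_e\in T(\ZZ)$. On $C_q$, the function $P_v$ has to be corrected by a factor coming from each neighboring line.

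\begin{example}
Suppose that there are two vertices, with standard coordinates $z,w$ glued by $zw=q$. Write $P_v=z^u(1-z)^\alpha$ and $P_{v'}=w^{-u}(1-w)^\beta$. Then the maps with the right orders at the marked points are
$$c\,P_v\cdot(1-q/z)^\beta=c\,q^u\,P_{v'}\cdot(1-q/w)^\alpha .$$
\end{example}

In general the neighbors are themselves corrected by their neighbors, which leads to a recursion.

\begin{lemma}\label{lem:rec}
There is a unique family of elements $\psi_e\in T(B_e)$ and $\kappa_e\in T(\Lambda)$, indexed by all oriented edges, such that $\psi_e(0)=1$ and
\begin{equation}\label{eq:rec}
\kappa_e\,\psi_e(z_e)=P_{v(e)}\,z_e^{-u_e}\prod_{d\ne e}\psi_{\bar d}(q_d/z_d).
\end{equation}
The product is over the bounded edges $d\ne e$ issuing from $v(e)$. Furthermore, $\kappa_e\equiv\epsilon_e\bmod\fm$.
\end{lemma}
\begin{proof}
Let $(\psi_e)$ be any family with $\psi_e(0)=1$. Since $q_d/z_d\in\fm B_e$, the right-hand side of \eqref{eq:rec} is an element of $T(B_e)$ congruent to $P_{v(e)}z_e^{-u_e}$ modulo $\fm$. Dividing it by its value at $z_e=0$ gives a new family of the same kind. Suppose that two families agree modulo $\fm^n$. Their coordinates then differ by elements of $z_{\bar d}\,\fm^nB_{\bar d}$, so the new families agree modulo $\fm^{n+1}$. We have defined a contraction of a complete space, and it has a unique fixed point.
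\end{proof}

By uniqueness, the solution is compatible with change of $\Lambda$. Hence $\kappa_e=\kappa_e(q)$ is the value at $q$ of a fixed element of $T(R[[Q]])$. Now put
$$F_v=P_v\prod_d\psi_{\bar d}(q_d/z_d)\in T(B_v),\qquad F_e=z_e^{u_e}\,\psi_e(z_e)\,\psi_{\bar e}(z_{\bar e})\in z_e^{u_e}\,T(\CO(U_e)).$$
Here $d$ runs over all bounded edges issuing from $v$, and $\psi_{\bar e}$ is omitted if $e$ is unbounded. Equation \eqref{eq:rec} and the relation $z_ez_{\bar e}=q_e$ give
\begin{equation}\label{eq:trans}
F_{v(e)}=\kappa_eF_e,\qquad F_e=q_e^{u_e}F_{\bar e},
\end{equation}
the latter after inverting $q_e$. So these local maps differ from each other by constants. The next lemma will show that there are no other such systems of local maps.

\begin{lemma}\label{lem:liou}
Let $\Lambda=R_\LL$. Suppose that a function $g_e\in\CO(U_e)$ is given on each chart, and that on every $U_v$ the three functions differ by factors in $R_\LL^*$. Then all $g_e$ belong to $R_\LL$.
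\end{lemma}
\begin{proof}
It suffices to show that $g_e\in R_\LL+t^n\CO(U_e)$ for all $n$ and $e$. This is clear for $n=0$. Suppose that $g_e=\gamma_e+t^ns_e$ with $\gamma_e\in R_\LL$. If $g_d=\rho g_e$ on $U_v$, then $t^n(s_d-\rho s_e)\in R_\LL\cap t^nB_v=t^nR_\LL$, so $s_d-\rho s_e$ is constant. Therefore the reduction of $s_e$ on $C_v$ is regular at all three labeled points, and hence is constant. The closed fiber of $U_e$ is reduced and connected, so $s_e\in R_\LL+t\CO(U_e)$.
\end{proof}

\begin{proposition}\label{prop:maps}
Let $\LL$ be sufficiently ramified, and let $q_e\in R_\LL$ satisfy $\val(q_e)=|e|$. Let $(C,D)$ be the generic fiber of $C_q$. Then the rule $f|_{U_v}=c_vF_v$ is a bijection between the $\LL$-morphisms $f\colon C\setminus D\to T$ with tropicalization $\Gamma$ and the collections $c\in T(\LL)^V$ such that $\val(c_v)=h(v)$ and
\begin{equation}\label{eq:edge}
c_{v(\bar e)}\,\kappa_{\bar e}(q)=c_{v(e)}\,\kappa_e(q)\,q_e^{u_e}\qquad\text{for all }e\in E^b.
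\end{equation}
The morphism $f$ satisfies $O$ if and only if
\begin{equation}\label{eq:constr}
\pi_i\big(c_{v_i}\,\kappa_{e_i}(q)\big)=o_i\qquad\text{for all }i\le k.
\end{equation}
\end{proposition}
\begin{proof}
For bounded $e$ the function $z_e$ is invertible in $\CO(U_e)[1/t]$. Apply (A3) to the line bundles $\CO\big(-\sum_i(u_{e_i},m)p_i\big)$, $m\in M$, and invert $t$. We see that a morphism $f$ of order $u_{e_i}$ at each $p_i$ is the same as a family $g_e\in T(\CO(U_e)[1/t])$ for which the products $g_eF_e$ agree on overlaps.

Given $c$, take $g_e=c_{v(e)}\kappa_e$. By \eqref{eq:trans}, the product $g_eF_e$ restricts to $c_{v(e)}F_{v(e)}$ on $U_{v(e)}$, and the equality $g_eF_e=g_{\bar e}F_{\bar e}$ is exactly \eqref{eq:edge}. So we obtain a morphism $f$. Its order along $C_v$ is $H_v$, and thus its tropicalization is $\Gamma$.

Conversely, let $f$ have tropicalization $\Gamma$, and let $v=v(e)$. The function $F_e$ has order $0$ along $C_v$. If $e$ is bounded, it has order $\ell_eu_e=H_{v(\bar e)}-H_v$ along $C_{v(\bar e)}$. Hence $t^{-H_v}g_e$ has order zero along each component of the closed fiber of $U_e$. This fiber is reduced, so $t^{-H_v}g_e\in T(\CO(U_e))$. By \eqref{eq:trans}, these elements differ by constant factors on each $U_v$. Lemma~\ref{lem:liou}, applied to each coordinate, shows that they are constant. Thus $f|_{U_v}=c_vF_v$ for a unique $c_v\in T(\LL)$, which has valuation $h(v)$. Then $g_e=c_{v(e)}\kappa_e$, and \eqref{eq:edge} follows as before.

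Finally, for $i\le k$ we have $F_{e_i}(p_i)=1$, and so $f(p_i)=c_{v_i}\kappa_{e_i}$.
\end{proof}

\subsection{The equations of the lifts.}
Let $\CS(\LL)$ be the set of solutions $(c,q)$ of \eqref{eq:edge} and \eqref{eq:constr} over $\LL$ with $\val(c_v)=h(v)$ and $\val(q_e)=|e|$.

\begin{corollary}\label{cor:lifts}
If $\Gamma$ has no non-trivial automorphisms, then the isomorphism classes of lifts satisfying $O$ are in bijection with $\bigcup_\LL\CS(\LL)$.
\end{corollary}
\begin{proof}
Any lift, its stable model, and any isomorphism of lifts are defined over some sufficiently ramified $\LL$. The tropicalization is identified with $\Gamma$ in only one way. Since $g(C)=b_1(\Gamma)$, the components of the reduction are rational. So the stable model is canonically a deformation of $C_0$, and by (A1) isomorphisms of lifts induce isomorphisms of deformations. Now apply Propositions~\ref{prop:plumb} and~\ref{prop:maps}.
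\end{proof}

Substitute $c_v=t^{H_v}b_v$ and $q_e=t^{\ell_e}a_e$, with $b_v\in T(R_\LL)$ and $a_e\in R_\LL^*$. The powers of $t$ cancel, and the equations of $\CS(\LL)$ become
\begin{equation}\label{eq:system}
b_{v(\bar e)}\,b_{v(e)}^{-1}\,a_e^{-u_e}=\kappa_e(q)/\kappa_{\bar e}(q),\qquad \pi_i(b_{v_i})=\omega_i/\pi_i(\kappa_{e_i}(q)).
\end{equation}
The left-hand sides form the homomorphism of tori defined by $\theta$. Modulo $t$ the right-hand sides are constant, and we get the \emph{reduced system} over $\kk$:
\begin{equation}\label{eq:reduced}
b_{v(\bar e)}\,b_{v(e)}^{-1}\,a_e^{-u_e}=\epsilon_e/\epsilon_{\bar e},\qquad \pi_i(b_{v_i})=\overline\omega_i/\pi_i(\epsilon_{e_i}),
\end{equation}
where $\overline\omega_i$ is the residue of $\omega_i$.

\subsection{Elliptic constraint.}
If $\Gamma$ has genus one, we choose the coordinates so that $z_dz_e=1$ whenever $d$ and $e$ are the two edges of the cycle issuing from a vertex.

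\begin{lemma}\label{lem:j}
There is a unit $W\in R[[Q]]$ with residue $1\in\kk$ such that $1/j(C_q)=W(q)\prod_{e\in Z}q_e$.
\end{lemma}
\begin{proof}
By (A4), $1/j(C_Q)$ is an element of $R[[Q]]$ with the same zero set as $\prod_{e\in Z}Q_e$. Since $R[[Q]]$ is factorial, it equals $W\prod_{e\in Z}Q_e^{n_e}$ for a unit $W$ and some $n_e\ge1$. Specialize $Q_e$ to a uniformizer $\varpi$ of $R$ for $e\in Z$, and to $0$ for $e\notin Z$. The resulting curve is the model of the Tate curve described in (A4), with $n=|Z|$, to which trees of lines are attached. Its $1/j$ is congruent to $\varpi^{n}$ modulo $\varpi^{n+1}$. Hence all $n_e$ equal $1$, and $W$ has residue $1$.
\end{proof}

\section{Stacky tropical reductions.}\label{sec:stacky}

In this section $\Gamma$ has no non-trivial automorphisms, and all non-zero multiplicities $l(e)$ are invertible in $\kk$.

\subsection{Definitions.}
We restate the constructions of \cite[Sections~3 and~4]{T12} in coordinates. One subdivides the edges of non-zero slope so that the closed cones over the images of the edges in $N_\RR\times\{1\}$ generate a fan. The subdivided curve is denoted by $\Gamma^{\rm tr}$. Let $\LL$ be sufficiently ramified for $\Gamma^{\rm tr}$. The fan and the multiplicities define a toric stack $\CX$ over $R_\LL$. Writing $x$ for the point of the generic torus, its charts are as follows.

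A finite vertex $v$ of $\Gamma^{\rm tr}$ gives a copy of $T$ with coordinate $t^{-H_v}x$. Let $e$ be an edge of $\Gamma^{\rm tr}$ with $u_e\ne0$. Put $N_e=N\cap\QQ u_e$, and choose $m\in M$ with $(u_e,m)=l(e)$. If $e$ is bounded, let $\lambda$ be the least common multiple of the multiplicities of the edges with the same image as $e$. If $e$ is unbounded, use instead the unbounded edges with the same direction. The chart of $e$ is $[S/\mu_\lambda]\times T_{N/N_e}$, where
$$S=\Spec R_\LL[X,Y]/\big(XY-t^{\ell_el(e)/\lambda}\big)\qquad\text{or}\qquad S=\Spec R_\LL[X]$$
in the two cases. The group $\mu_\lambda$ acts on $X,Y$ with weights $1,-1$, and
$$X^\lambda=(t^{-H_{v(e)}}x)^m,\qquad Y^\lambda=(t^{-H_{v(\bar e)}}x)^{-m}.$$
The coordinate on $T_{N/N_e}$ is the image of $t^{-H_{v(e)}}x$.

\begin{definition}
A \emph{stacky $\Gamma$-reduction} is a representable morphism $\varphi\colon\CC\to\CX_\kk$ from a twisted nodal curve \cite{AV02} with the following properties.
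\begin{enumerate}
\item The coarse curve is a marked curve with rational components $C_v$ and dual graph $\Gamma^{\rm tr}$.
\item The coarse map sends the non-special points of $C_v$ to the torus of $v$, and has order $u_e$ at the special point $p_e$ for each edge $e$ issuing from $v$.
\item On each component, $\varphi$ is transversal to the toric boundary.
\end{enumerate}
It is \emph{$O$-constrained} if $\pi_i(\varphi(p_{e_i}))=\overline\omega_i$ for all $i\le k$.
\end{definition}

\begin{remark}
In \cite{T12} the reductions with rational components are called Mumford. They are the ones counted in both theorems, and we omit the adjective.
\end{remark}

The \emph{stacky tropical reduction} of a lift is obtained from the nodal model of $(C,D)$ with dual graph $\Gamma^{\rm tr}$. One twists this model so that $f$ extends to a representable morphism to $\CX$, and passes to the closed fiber. Explicitly, near a node $p_e$ one takes \'etale local coordinates $\xi,\eta$ with $\xi^{l(e)}=X^\lambda$ and $\xi\eta=t^{\ell_e}$. With $r=\lambda/l(e)$, the twisted model is
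\begin{equation}\label{eq:twist}
\big[\{X^r=\xi,\ Y^r=\eta,\ XY=t^{\ell_e/r}\}/\mu_r\big].
\end{equation}
At a marked point of non-zero slope one omits $Y$ and $\eta$. The coordinates exist because $X^\lambda/z_e^{l(e)}$ is a unit up to a power of $t$, by Proposition~\ref{prop:maps}.

\subsection{Classification.}
\begin{proposition}\label{prop:stacky}
The isomorphism classes of $O$-constrained stacky $\Gamma$-reductions are in bijection with the solutions of \eqref{eq:reduced} in $T(\kk)^V\times(\kk^*)^{E^b}$. If a lift is given by a solution $(b,a)$ of \eqref{eq:system}, then its stacky tropical reduction corresponds to $(b,a)\bmod t$.
\end{proposition}
\begin{proof}
\emph{The coarse map.} The components of a reduction are canonically labeled, since $\Gamma$ has no non-trivial automorphisms. The trivalent ones carry the coordinates $z_e$. On a two-valent component $C_v$ with edges $d,e$, choose coordinates $z_d,z_e$ vanishing at $p_d,p_e$ with $z_dz_e=1$. This choice is unique up to scaling. Put $P_v=z_e^{u_e}=z_d^{u_d}$ and $\epsilon_d=\epsilon_e=1$.

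Property (2) says that on every component the coarse map is $b_vP_v$ for some $b_v\in T(\kk)$. If $u_e\ne0$, it sends $p_e$ to the point of the boundary with coordinate $b_v\epsilon_e$ in $T_{N/N_e}$. So the maps on two components agree at a node $p_e$ if and only if the equation
\begin{equation}\label{eq:node}
b_{v(\bar e)}\,\epsilon_{\bar e}=b_{v(e)}\,\epsilon_e\,a_e^{u_e}
\end{equation}
has a solution $a_e\in\kk^*$.

\emph{The twisting.} We claim that a choice of $\varphi$ over a given coarse map amounts to a choice of a solution $a_e$ at every node. Away from the special points, $\CC$ equals its coarse curve. Hence an isomorphism between two choices is unique if it exists, and the choices can be made independently in \'etale neighborhoods of the special points.

Near a node $p_e$, the pullback of the atlas $S\times T_{N/N_e}$ to $\CC$ is a nodal curve with an action of $\mu_\lambda$. Let $C'$ be its germ at a point over $p_e$, and let $\mu_r$ be the stabilizer, so that locally $\CC=[C'/\mu_r]$. Transversality says that $X$ and $Y$ are coordinates on the branches of $C'$. Then $\xi=X^r$ and $\eta=Y^r$ are coordinates on the branches of the coarse curve. The functions $X^\lambda$ and $Y^\lambda$ are determined by the coarse map, and vanish on these branches to order $l=l(e)$. So $r=\lambda/l$, and $\xi,\eta$ are $l$-th roots of these functions.

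Conversely, any of the $l^2$ pairs of roots defines $C'=\{X^r=\xi,\ Y^r=\eta,\ XY=0\}$, and hence defines $\varphi$. Changing the point over $p_e$ replaces $(\xi,\eta)$ by $(\zeta\xi,\zeta^{-1}\eta)$ with an arbitrary $\zeta\in\mu_l$. The choices are therefore classified by the \emph{node invariant}
$$a_e=\frac{z_e}{\xi}(p_e)\cdot\frac{z_{\bar e}}{\eta}(p_e).$$
It runs over the $l$-th roots of $\big(b_{v(\bar e)}\epsilon_{\bar e}/(b_{v(e)}\epsilon_e)\big)^m$, which are the solutions of \eqref{eq:node}. At a marked point of non-zero slope, the same argument gives a root $\xi$ up to $\mu_l$, so the choice is unique. This proves the claim.

\emph{The two-valent components.} Follow an edge $e$ of $\Gamma$ from $v(e)$. Rescale in turn the coordinate on each two-valent component so that the node through which we enter it has invariant $1$. This removes all freedom in the coordinates, and \eqref{eq:node} forces $b_w=b_{v(e)}\epsilon_e$ for each two-valent vertex $w$ on $e$. If $e$ is unbounded, no parameter is left. If $e$ is bounded, the invariant of the last node is left, and it is subject to the first equation of \eqref{eq:reduced}. The second equation says that $\varphi$ is $O$-constrained. We have obtained the bijection.

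\emph{The reduction of a lift.} We have $t^{-H_v}f=b_vF_v\equiv b_vP_v\bmod t$ for $v\in V$. The model with graph $\Gamma^{\rm tr}$ is a blow-up of $C_q$, in which the component at distance $s\val(t)$ from $v(e)$ along $e$ has coordinate $z_e/t^s$. By \eqref{eq:twist}, the invariant of a node $p_d$ of this model is the residue of $z_dz_{\bar d}/t^{\ell_d}$. In the coordinates just named, this ratio is $q_e/t^{\ell_e}=a_e$ at the last node of a bounded edge $e$, and is $1$ at all other nodes.
\end{proof}

In genus one, the invariant $j_\kk(\varphi)$ of \cite[Subsection~4.2.1]{T12} is the product of the node invariants along the cycle, computed in coordinates with $z_dz_e=1$. Under our bijection it equals $\prod_{e\in Z}a_e$.

\section{Correspondence Theorems}\label{sec:corr}

We use Hensel's lemma in the following form.

\begin{lemma}\label{lem:hensel}
Let $\Theta$ be the endomorphism of $\GG_m^n$ given by an integer matrix whose determinant $\Delta$ is non-zero in $\kk$. Let $\Xi$ be a self-map of $(R_\LL^*)^n$ such that, for all $s\ge0$,
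$$w\equiv w'\bmod t^s\quad\Longrightarrow\quad\Xi(w)\equiv\Xi(w')\bmod t^{s+1}.$$
In particular, $\Xi$ has constant residue $\overline\Xi$. Then reduction modulo $t$ maps the solutions of $\Theta(w)=\Xi(w)$ bijectively onto the fiber of $\Theta$ over $\overline\Xi$ in $(\kk^*)^n$. Every fiber of $\Theta$ in $(\kk^*)^n$ has $|\Delta|$ elements.
\end{lemma}
\begin{proof}
The last claim follows from the Smith normal form. Put $K_s=(1+t^sR_\LL)^n$ for $s\ge1$. On $K_s/K_{s+1}\cong\kk^n$ the map $\Theta$ acts by its matrix, so by completeness it is bijective on every $K_s$. Lift a point of the fiber to $w_0\in(R_\LL^*)^n$. For $y\in K_1$, the point $w_0y$ is a solution if and only if $y$ is fixed by
$$y\longmapsto(\Theta|_{K_1})^{-1}\big(\Xi(w_0y)/\Theta(w_0)\big).$$
This map is a contraction of $K_1$, so it has exactly one fixed point.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.2]{T12}}]\label{thm:main}
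Consider a parameterized tropical curve $\Gamma$ and a toric constraint $O$ with affine constraint $A$. Suppose that
\begin{enumerate}
\item every finite vertex of $\Gamma$ is trivalent,
\item $\Gamma$ satisfies $A$,
\item $(\Gamma,A)$ is $\kk$-regular,
\item $\rank(\Gamma)=\codim A$,
\item no bounded edge has slope zero,
\item every non-zero multiplicity $l(e)$ is invertible in $\kk$.
\end{enumerate}
Then the number of isomorphism classes of lifts of $\Gamma$ satisfying $O$ is
$$|\det\theta|=|\CE^1_{\kk^*}(\Gamma,A)|=|\EE^1_{\kk^*}(\Gamma,A)|\prod_{e\in E^b}l(e).$$
All these lifts are defined over any sufficiently ramified $\LL$. Stacky tropical reduction maps them bijectively onto the isomorphism classes of $O$-constrained stacky $\Gamma$-reductions.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rigid}, $\det\theta$ is non-zero in $\kk$, and $\Gamma$ has no non-trivial automorphisms. Let $\LL$ be sufficiently ramified. The system \eqref{eq:system} has the form $\Theta(b,a)=\Xi(b,a)$, where $\Theta$ is defined by $\theta$. The coordinates of $\Xi$ are invertible power series over $R_\LL$ in the quantities $t^{\ell_e}a_e$, and all $\ell_e\ge1$. So Lemma~\ref{lem:hensel} applies. It shows that $\CS(\LL)$ reduces bijectively onto the set of solutions of \eqref{eq:reduced}, and has $|\det\theta|=|\ker\theta_{\kk^*}|$ elements.

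This number does not depend on $\LL$, so $\CS(\LL)$ does not grow when $\LL$ is enlarged. By Corollary~\ref{cor:lifts}, it is the set of all lifts satisfying $O$. The last expression for the number follows from $\det\theta=\det\theta'\cdot\prod l(e)$. The assertion on stacky reductions is now Proposition~\ref{prop:stacky}.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.3]{T12}}]\label{thm:ell}
Suppose that $\Gamma$ has genus one and that conditions {\rm(1), (2), (5), (6)} above hold. Suppose also that $(\Gamma,A)$ is elliptically $\kk$-regular and $\rank(\Gamma)=\codim A+1$. Let $J\in\overline\FF$ have valuation $-j(\Gamma)$. Then the number of isomorphism classes of lifts of $\Gamma$ that satisfy $O$ and have $j(C)=J$ is
$$|\det\theta^j|=|\CE^1_{\kk^*}(\Gamma,A,j)|.$$
Let $\LL\ni J$ be sufficiently ramified for $\Gamma^{\rm tr}$, and let $J_\kk\in\kk^*$ be the residue of $t^{j(\Gamma)/\val(t)}J$. Then stacky tropical reduction maps these lifts bijectively onto the isomorphism classes of $O$-constrained stacky $\Gamma$-reductions with $j_\kk(\varphi)=J_\kk^{-1}$.
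\end{theorem}
\begin{proof}
By Lemma~\ref{lem:j}, the condition $j(C)=J$ adds to \eqref{eq:system} the equation
$$\prod_{e\in Z}a_e=\big(t^{j(\Gamma)/\val(t)}J\,W(q)\big)^{-1}.$$
Its reduction is $\prod_{e\in Z}a_e=J_\kk^{-1}$. The left-hand sides of the enlarged system form the homomorphism defined by $\theta^j$. The previous proof now applies with $\theta^j$ in place of $\theta$, using case (b) of Lemma~\ref{lem:rigid} and fields $\LL$ containing $J$.
\end{proof}

\begin{remark}
Condition (6) was used only in Section~\ref{sec:stacky}. For bounded edges it follows from the non-vanishing of the determinant in $\kk$. Thus both counts remain valid when the characteristic divides the multiplicity of an unbounded edge.
\end{remark}

\section{Appendix}
These are the standard results used above.

\begin{description}
\item[(A1) Stable reduction] A stable marked curve over $\overline\FF$ has a stable model over some $R_\LL$. An isomorphism between the generic fibers of stable models extends uniquely to the models. See \cite{DM69,Kn83}.

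\item[(A2) Universal deformation] Let $C_0$ be a stable $n$-marked curve of genus $g$ over $\kk$ with $\delta$ nodes. Its deformations over complete local Noetherian $R$-algebras with residue field $\kk$ have no non-trivial automorphisms. There is a universal deformation over $R[[s_1,\dotsc,s_{3g-3+n}]]$, in which the $i$-th node has formal equation $xy=s_i$ for $i\le\delta$. See \cite[\S1]{DM69} and \cite[\S2]{Kn83}. If all components are rational with three special points, then $\delta=3g-3+n$.

\item[(A3) Algebraization] A proper flat formal curve over a complete local Noetherian ring is the completion of a unique projective curve over that ring. Completion preserves the sections of the curve and the global sections of coherent sheaves. See \cite[\S\S4.1, 5.1, 5.4]{EGA}; an ample line bundle lifts from the closed fiber because $H^2$ vanishes on a curve.

\item[(A4) The $j$-invariant] A stable marked curve of genus one over a scheme $B$ defines a morphism $j\colon B\to\PP^1$, compatibly with base change. Its value at a geometric point is the $j$-invariant of the component of geometric genus one if there is one, and is $\infty$ otherwise \cite{Kn83,DR73}.

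Let $\varpi$ be a uniformizer of $R$, and let $n\ge2$. Glue the formal charts $x_iy_i=\varpi$, $i\in\ZZ/n\ZZ$, by the relations $y_ix_{i+1}=1$. The result is a model of the Tate curve with period $\varpi^n$, for which $1/j=\varpi^n-744\varpi^{2n}+\dotsb$. See \cite[Chapter~VII]{DR73}.
\end{description}

\end{document}
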